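\documentclass[11pt]{amsart}
\usepackage[top=25truemm,bottom=30truemm,left=30truemm,right=30truemm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\myC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_3 \R}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\pd}[1]{\partial_{#1}}
\begin{document}
\title{Existence theorem for complete discrete hyperbolic affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

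\begin{abstract}
We prove that the cone over any convex polygon is the asymptotic cone of a complete convex discrete hyperbolic affine sphere, in the sense of Bobenko and Schief, defined on the whole lattice $\Z^2$. As the mesh tends to zero these polyhedral surfaces converge to the affine sphere of Cheng and Yau, and the lattice coordinates converge to isothermal coordinates. In particular every complete hyperbolic affine sphere in $\R^3$ is a limit of complete discrete ones. We also show that the round cone carries no such discrete surface.
\end{abstract}

\maketitle

\section*{Introduction}

Proper affine spheres go back to the work of Tzitzeica \cite{Tz} in 1908. The hyperbolic ones, that is, the convex ones which bend away from their center, have a remarkable global theory. Calabi \cite{Ca} conjectured, and Cheng and Yau \cite{CY1}, \cite{CY2} proved, that every convex cone containing no line is the asymptotic cone of exactly one normalized complete hyperbolic affine sphere. The reader may consult \cite{Lo2} for the history of this theorem. It underlies the description of convex projective structures by cubic differentials (\cite{Lo1}, \cite{La}). Dumas and Wolf \cite{DW} showed that the cones over polygons correspond to the polynomial cubic differentials on the complex plane.

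Discrete affine spheres were introduced by Bobenko and Schief \cite{BS1}, \cite{BS2}, for both indefinite and definite affine metric, and the improper ones by Matsuura and Urakawa \cite{MU}. In the indefinite case the structure equation is hyperbolic and the surface is determined by initial data. Kobayashi and Matsuura \cite{KM} constructed these discrete surfaces from such data by the Birkhoff decomposition. The definite case has also been treated as an initial value problem: \cite{BS2} solves Cauchy problems and gives polyhedral examples, and \cite{CLT} solves Cauchy problems for improper affine spheres and affine minimal surfaces. However, a Cauchy problem for an elliptic equation controls neither convexity nor the behavior at infinity. To our knowledge it has not been known whether an asymptotic cone can be prescribed in the discrete theory, nor whether the affine spheres of Cheng and Yau are limits of discrete ones.

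The tools for these questions come from planar graphs rather than from loop groups. A polyhedral surface and its polar define a stress on the edges (\cite{Lov}), and in an affine chart the surface is the Maxwell lift of an embedding of Tutte \cite{Tu}. For an affine sphere the weights of the embedding depend on the lift itself, so that we are led to a fixed point problem. Our estimates use the rectangles spanned by the edges and their duals. They come from the parametrization of Minty \cite{Mi}, and are faces of the t-embedding by which Basok, Chelkak, Laslier and Russkikh \cite{BCLR} study harmonic functions on a given Tutte embedding. The overall plan, a ring lemma combined with a length-area argument, is that of Rodin and Sullivan \cite{RS} and He and Schramm \cite{HS} for circle packings.

In this paper we prove a discrete counterpart of the existence theorem of Cheng and Yau for all polygonal cones, together with its continuum limit. Section \ref{sc:smooth} collects the facts on smooth affine spheres which we need. In Section \ref{sc:discrete}, after giving the definitions, we show that a restriction on the cone is unavoidable, because the round cone does not occur (Theorem \ref{thm:round}). We then solve a finite boundary value problem and prove a ring lemma, and obtain a complete discrete affine sphere over every convex polygon (Theorem \ref{thm:main}). Finally we prove the convergence to the smooth affine sphere (Theorem \ref{thm:limit}) and give an explicit example.

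\section{Hyperbolic affine spheres}\label{sc:smooth}

\subsection{Preliminaries}

Let $f$ be a hyperbolic affine sphere in $\left(\R^3, \det\right)$, normalized so that its affine normal is $f$ itself. The \textit{conormal} $\nu$ is defined by $\langle \nu, f\rangle = 1$ and $\langle \nu, df\rangle = 0$. In positively oriented isothermal coordinates $(u, v)$ of the affine metric we have the Lelieuvre formulas and their duals
\begin{equation}\label{eq:smoothLelieuvre}
\pd{u} f = \nu \times \pd{v} \nu,\quad
\pd{v} f = - \nu \times \pd{u} \nu,\quad
\pd{u} \nu = f \times \pd{v} f,\quad
\pd{v} \nu = - f \times \pd{u} f.
\end{equation}
They are invariant under $(f, \nu) \mapsto (g f, {}^\mathrm{t} g^{-1} \nu)$ for $g \in \SL$.

For $x \in \R^2$ we write $\hat{x} = (x, 1)$, and we identify a covector $\nu$ with the affine function $\nu(x) = \langle \nu, \hat{x}\rangle$. Throughout the paper $\Omega$ is a bounded open convex set in $\R^2$, and
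\begin{equation*}
\cone = \left\{t \hat{x} \mid t > 0,\ x \in \Omega\right\},\quad
\cone^* = \left\{\nu \mid \nu > 0 \text{ on } \overline{\Omega}\right\}
\end{equation*}
are the cone over $\Omega$ and its dual cone. We shall use the theorem of Benz\'ecri \cite{Be}: for any $x \in \Omega$ there is an element of $\SL$ which takes $\hat{x}$ to a positive multiple of $\hat{0}$, and $\cone$ to the cone over a domain lying between two universal discs centered at $0$.

\subsection{Monge-Amp\`ere description}

\begin{Theorem}[\cite{CY1}, \cite{CY2}, see also \cite{Lo2}]\label{thm:CY}
There is a unique positive concave function $h_\Omega \in C^\infty(\Omega) \cap C(\overline{\Omega})$ such that
\begin{equation*}
\det D^2 h_\Omega = h_\Omega^{-4},\quad h_\Omega|_{\partial \Omega} = 0.
\end{equation*}
The surface $\Sigma_\Omega = \left\{\hat{x}/h_\Omega(x) \mid x \in \Omega\right\}$ is a complete hyperbolic affine sphere with the affine metric $-D^2 h_\Omega/h_\Omega$. Every complete hyperbolic affine sphere in $\R^3$ is affinely equivalent to some $\Sigma_\Omega$.
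\end{Theorem}

\begin{Theorem}[\cite{DW}]\label{thm:DW}
If $\Omega$ is a polygon with $n$ vertices, then $\Sigma_\Omega$ is conformally equivalent to $\myC$, and its cubic differential is a polynomial of degree $n-3$.
\end{Theorem}

For a concave function $h$ we denote by $\partial h$ its superdifferential, and by $\mu_h(E) = \area \partial h(E)$ its Monge-Amp\`ere measure. We need three facts from \cite[Chapter 1]{Gu}. The measure $\mu_h$ is weakly continuous under locally uniform convergence. If $h = 0$ on the boundary of a bounded convex domain $D$, then the Alexandrov estimate
\begin{equation}\label{eq:Alexandrov}
h(x)^2 \leq C \diam(D) \dist(x, \partial D)\, \mu_h(D)
\end{equation}
holds. If $\mu_h \leq \mu_{h'}$ on a bounded open set and $h \leq h'$ on its boundary, then $h \leq h'$ on that set.

The last fact shows that $h_\Omega$ increases with $\Omega$. It also shows that $h_\Omega$ is the only positive concave solution of $\mu_h = h^{-4} dx$ which tends to zero at $\partial \Omega$: apply it to the sets $\{h > h_\Omega + \eta\}$ and $\{h_\Omega > h + \eta\}$ with $\eta > 0$.

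\section{Discrete hyperbolic affine spheres}\label{sc:discrete}

\subsection{Definitions}

We regard $\Z^2$ as the vertex set of the square tiling. A \textit{corner} is a pair $(i, L)$ of a vertex and a face containing it. We write $Q_r = \Z^2 \cap [-r, r]^2$. The boundary of a lattice square with center $v$ and side $2r$ is called the \textit{cycle of radius $r$} around $v$.

Let $f$ and $\nu$ be $\R^3$-valued maps on the vertices and on the faces, respectively. Following \cite[Section 4]{BS2}, up to notation, we call $(f, \nu)$ a \textit{discrete definite affine sphere} if $\langle \nu_L, f_i\rangle = 1$ at every corner and
\begin{equation}\label{eq:Lelieuvre}
\nu_R - \nu_L = f_i \times f_j,\quad
f_j - f_i = \nu_R \times \nu_L
\end{equation}
for every oriented edge $ij$ with the face $L$ on its left and $R$ on its right. This is a discrete analogue of \eqref{eq:smoothLelieuvre}. The second equation follows from the first and the condition at the corners. The system is invariant under $\SL$, and under the exchange of $f$ and $\nu$ together with the lattice and its dual.

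At a corner $(i, L)$, let $j$, $j'$ be the neighbors of $i$ on $L$, and $R$, $L$, $R'$ consecutive faces at $i$, both in counterclockwise order. By \eqref{eq:Lelieuvre} we can define
\begin{equation*}
\omega_{iL} = \det \left[f_i, f_j, f_{j'}\right] = \det \left[\nu_R, \nu_L, \nu_{R'}\right].
\end{equation*}
Summing the second equation of \eqref{eq:Lelieuvre} around $i$, we obtain the vector area of a quadrilateral in the plane $\langle\, \cdot\,, f_i\rangle = 1$. Hence
\begin{equation}\label{eq:Laplace}
\sum_{j \sim i} f_j = (4 + a_i) f_i,\quad
a_i = \frac{1}{2} \sum_{L \ni i} \omega_{iL},
\end{equation}
and the same holds for $\nu$. The number $a_i$ is the analogue of twice the affine area element.

We call $(f, \nu)$ a \textit{convex discrete hyperbolic affine sphere}, or a \textit{convex net} in short, if
\begin{equation*}
\omega_{iL} > 0 \ \text{ at every corner},\qquad
\langle \nu_L, f_v\rangle > 1 \ \text{ whenever } v \notin L.
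\end{equation*}
This notion is again symmetric in $f$ and $\nu$. We say that the net \textit{lies over} $\Omega$ if all $f_i \in \cone$ and all $\nu_L \in \cone^*$. In this case we write
\begin{equation*}
f_i = \hat{p}_i/h_i,\quad
h(x) = \inf_L \nu_L(x),\quad
M = \sup_\Omega h.
\end{equation*}
The \textit{height function} $h$ is concave, bounded and positive on $\Omega$, and $h(p_i) = h_i$.

Since $\omega > 0$, every corner has an angle in $(0, \pi)$. Hence each face $L$ gives a strictly convex quadrilateral $p(L)$, on which $h = \nu_L$, and the four quadrilaterals at a vertex surround it once. Different faces have different $\nu_L$, so they do not overlap. Therefore $p$, extended bilinearly to the faces, is an embedding of $\R^2$ into $\Omega$. We identify the edges with their images. The net is said to be \textit{complete and asymptotic to} $\cone$ if $p(\R^2) = \Omega$ and $h$ tends to $0$ at $\partial \Omega$. Then its faces form the properly embedded convex surface $\{\hat{x}/h(x) \mid x \in \Omega\}$, just as in Theorem \ref{thm:CY}.

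\subsection{Monge-Amp\`ere description}

Let $J$ be the rotation by $\pi/2$. The first equation of \eqref{eq:Lelieuvre} says that $\nu_R - \nu_L$ vanishes on the edge $e = [p_i, p_j]$ and that
\begin{equation}\label{eq:jump}
\nabla \nu_R - \nabla \nu_L = \frac{J (p_j - p_i)}{h_i h_j}.
\end{equation}
Thus the segment $e^* = [\nabla \nu_L, \nabla \nu_R]$ is orthogonal to $e$ and has the length $|e^*| = |e|/(h_i h_j)$. Summing around a vertex we get the equilibrium condition
\begin{equation}\label{eq:equilibrium}
\sum_{j \sim i} \frac{p_j - p_i}{h_i h_j} = 0.
\end{equation}

\begin{Remark}\label{rem:connected}
Suppose that a convex set is decomposed, face to face and locally finitely, into convex polygons, and that $\phi$ is concave and affine on each of them. Then the vertices with $\phi > t$ span a connected subgraph, and so do those with $\phi \geq t$. Indeed, join two such vertices by a segment. In each polygon meeting the segment such vertices form a nonempty arc, and consecutive polygons have one of them in common.
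\end{Remark}

\begin{Lemma}\label{lem:energy}
Let $(f, \nu)$ be a convex net over $\Omega$.
\begin{enumerate}
\item For each $\kappa > 0$, the rectangles $e - \kappa e^* = \{x - \kappa q \mid x \in e,\ q \in e^*\}$ have disjoint interiors.
\item Let $D \subset \Omega$ be compact and convex, and let $G$ bound the supergradients of $h$ on $D$. Then, with a constant $C$ depending only on an upper bound for $\diam \Omega$,
\begin{equation}\label{eq:energy}
\sum_e |e \cap D|\, |e^*| \leq C G,\quad
\sum_e |e \cap D|^2 \leq \frac{C M^3}{\dist(D, \partial \Omega)}.
\end{equation}
\item $p(\R^2) = \Omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $q \in \partial h(x)$, $q' \in \partial h(x')$ and $x - \kappa q = x' - \kappa q'$, then $|x - x'|^2 = \kappa \langle x - x', q - q'\rangle \leq 0$. Hence an interior point of a rectangle determines its edge.

(2) The rectangles $(e \cap D) - G^{-1} e^*$ lie within distance $1$ of $\Omega$, and comparing areas gives the first inequality. The second follows from $|e| \leq M^2 |e^*|$, because a supergradient at $x$ has length at most $h(x)/\dist(x, \partial \Omega)$.

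(3) The cycles $\gamma_r$ around a vertex have $8r$ edges and are mutually disjoint. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cycles}
\min_{r_1 \leq r \leq r_2} \left|p(\gamma_r) \cap D\right|^2
\leq 8 \Big(\sum_{r = r_1}^{r_2} \frac{1}{r}\Big)^{-1} \sum_e |e \cap D|^2.
\end{equation}
Take the cycles around $0$, and compact convex sets $D_1$, $D$ with $p_0 \in D_1 \subset \operatorname{int} D$. For a suitable $r$ the length of $p(\gamma_r) \cap D$ is as small as we wish. If $p(\gamma_r)$ met $D_1$, it would lie in $D$ and be short, although it surrounds the four faces at $0$. Hence it misses $D_1$ and surrounds it, so that $D_1 \subset p(\R^2)$.
\end{proof}

\begin{Lemma}\label{lem:lower}
Let $(f, \nu)$ be a convex net over $\Omega$, and let $D \subset \Omega$ be a compact convex set which is not contained in one face. Then $M$ is bounded below by a positive constant, which depends only on positive lower bounds for $\area D$ and $\dist(D, \partial \Omega)$ and an upper bound for $\diam \Omega$.
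\end{Lemma}
\begin{proof}
Let $2 \rho \leq \dist(D, \partial \Omega)$, and let $D'$ be the closed $\rho$-neighborhood of $D$. An edge meeting $D'$ has length at most $M^2 |e^*| \leq 2 M^3/\rho$. Every face meeting $D$ has an edge meeting $D$. If $8 M^3 < \rho^2$, we see by going around such a face that it lies in $D'$. The area of a quadrilateral is at most a quarter of the sum of the squares of its sides. Therefore $\area D \leq \sum_{e \subset D'} |e|^2 \leq C M^3/\rho$.
\end{proof}

\begin{Proposition}\label{prop:complete}
Let $\Omega$ be a polygon and $(f, \nu)$ a convex net over $\Omega$.
\begin{enumerate}
\item Every affine function which is not less than $h$ on $\Omega$ is positive on $\overline{\Omega}$.
\item The net is complete and asymptotic to $\cone$, and the dual net $(\nu, f)$ is complete and asymptotic to $\cone^*$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Otherwise the function vanishes at a vertex of $\Omega$, which we take to be the origin, and $h(x) \leq C |x|$. Choose a linear form $\beta$ with $\beta(x) \geq |x|$ on $\Omega$. For $0 < t \leq 1$ the element $(x, z) \mapsto t^{2/3} \left(x/t,\, z + \beta(x)/t\right)$ of $\SL$ transforms the chart and the height as
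\begin{equation*}
x \mapsto \frac{x}{t + \beta(x)},\quad
h \mapsto \frac{t^{1/3} h}{t + \beta(x)} \leq C t^{1/3}.
\end{equation*}
The new domains lie in the unit disc and increase as $t$ decreases. For a closed disc $D \subset \Omega$, the image of $tD$ does not depend on $t$. By Lemma \ref{lem:lower}, $tD$ lies in one face for all small $t$. This face is independent of $t$, because $tD$ and $t'D$ overlap when $t'$ is close to $t$. Hence it contains the origin, which is impossible for a compact subset of $\Omega$.

(2) In suitable coordinates $\cone^*$ is the cone over a polygon $\Omega^*$, and the dual net lies over it. By Lemma \ref{lem:energy} and symmetry it suffices to show that $h$ tends to $0$ at $\partial \Omega$. If not, infinitely many vertices satisfy $h_v \geq t$ for some $t > 0$, and the points $f_v$ accumulate at some $f_\infty \in \partial \cone$. Since $\langle \nu_L, f_\infty\rangle \geq 1$ for all $L$, the affine function $f_\infty$ is not less than the dual height function on $\Omega^*$. But it vanishes at a point of $\partial \Omega^*$, which contradicts (1) for the dual net.
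\end{proof}

The same estimates show that the hyperboloid has no complete counterpart on $\Z^2$.

\begin{Theorem}\label{thm:round}
There is no convex net over the unit disc.
\end{Theorem}
\begin{proof}
Suppose there is one. The disc $|x| \leq 9/10$ has area greater than $2$, so that it lies in no quadrilateral contained in the unit disc. By Lemma \ref{lem:lower} and concavity, $h(0) \geq M/2 \geq c$ with a universal constant $c > 0$. Applying this to the images of the net under $\mathrm{SO}_0(2,1)$, we see that every point of the polyhedral surface $f$ has Lorentz norm at most $1/c$. The same is true for $\nu$, because $\cone^*$ is also the round cone. The point $\hat{x}/h(x)$ and the point of the dual surface in the direction $(-x, 1)$ have pairing at least $1$, and this pairing is the product of their Lorentz norms. Hence $h(x) \leq c^{-1} \sqrt{1 - |x|^2}$.

On $D_m = \{|x| \leq 1 - 2^{-m}\}$ the supergradients are therefore at most $C\, 2^{m/2}$. Since $h$ is affine on $e$, we have $|e|^2 = |e^*|\, |e|\, h_i h_j \leq |e^*| \int_e h^2 ds$. By \eqref{eq:energy},
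\begin{equation*}
\sum_e |e|^2 \leq C \sum_{m \geq 1} 2^{-m} \sum_e |e \cap D_m|\, |e^*| \leq C' \sum_{m \geq 1} 2^{-m/2} < \infty.
\end{equation*}
Now \eqref{eq:cycles} with $D = \Omega$ gives arbitrarily short curves surrounding a fixed face, which is absurd.
\end{proof}

\subsection{Boundary value problem}

Let $\Omega$ be a polygon with the vertices $P_1, \dots, P_n$, and let $b_1, \dots, b_{8N}$ be the boundary vertices of $Q_N$, both in counterclockwise order. Consider a plane graph which consists of the grid $Q_N$, an outer cycle $P_1 \cdots P_n$, and some edges $b_s P_l$, called \textit{spokes}. The edges of the grid have the weight $c_e = 1$. The spokes at each $b_s$ have positive weights $c_e$ with sum $1$. We call $b_s$ \textit{split} if it has more than one spoke, and require that at most $n-1$ vertices be split.

A \textit{cap} over $\Omega$ of size $N$ and boundary height $\epsilon > 0$ consists of
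\begin{itemize}
\item an embedding $p$ of such a graph in $\overline{\Omega}$ with strictly convex faces, whose outer cycle is $\partial \Omega$, and
\item a concave function $h$ which is equal to $\epsilon$ on $\partial \Omega$, and to an affine function $\nu_L$ on each face $L$,
\end{itemize}
such that $f_i = \hat{p}_i/h(p_i)$ satisfies
\begin{equation}\label{eq:cap}
\nu_R - \nu_L = c_e\, f_i \times f_j,\quad\text{and hence}\quad
c_e (f_j - f_i) = \nu_R \times \nu_L,
\end{equation}
on every edge not contained in $\partial \Omega$. Thus \eqref{eq:Laplace} holds on $Q_{N-1}$, and Lemma \ref{lem:energy} (1) remains true. The \textit{mesh} of a convex net over $\Omega$, or of a cap with $N > 3n$, is defined as
\begin{equation*}
\max \left\{a_v \mid v \in Q_{3n}\right\}.
\end{equation*}
For a cap the mesh is at most $\epsilon^{-3} \area \Omega$.

We use the theorem of Tutte in the following form (\cite{Tu}, \cite[Section 12.2]{RG}). If the outer cycle of a $3$-connected plane graph is mapped onto a strictly convex polygon, and each other vertex is in equilibrium for positive edge weights, then the map is an embedding with strictly convex faces.

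\begin{Proposition}\label{prop:cap}
Let $O \in \Omega$ lie on no diagonal of $\Omega$, and let $N$ be sufficiently large in terms of $\Omega$ and $\dist(O, \partial \Omega)$. Let $\delta > 0$ and $0 < \epsilon_0 < \epsilon_1 = (\delta^{-1} \area \Omega)^{1/3}$. Then there is a cap of size $N$ with $p_0 = O$ which either has mesh $\delta$, or has mesh less than $\delta$ and boundary height $\epsilon_0$.
\end{Proposition}
\begin{proof}
First we define the data of a fixed point problem. Take $\theta \in [0, \infty)^{Q_N}$, $\epsilon \in [\epsilon_0, \epsilon_1]$, and $m$ in the compact convex set
\begin{equation*}
\Delta = \left\{m \in \R^n \;\Big|\; m_l \geq 0,\ \textstyle\sum m_l = 1,\ \sum m_l P_l = O\right\}.
\end{equation*}
Put $u_i = \epsilon + \theta_i$. Give the edge $ij$ of $Q_N$ the conductance $w_{ij} = 1/(u_i u_j)$, and attach to each $b_s$ one outgoing edge of conductance $w_s = 1/(\epsilon u_{b_s})$. Let $\pi_s > 0$ be the probability that the random walk started at $0$ leaves through the edge at $b_s$. Divide $[0,1]$ into consecutive closed intervals $I_s$ of lengths $\pi_s$, and also into consecutive closed intervals $I'_l$ of lengths $m_l$. Put $c_{sl} = |I_s \cap I'_l|/\pi_s$. Let $p$ be the harmonic map on $Q_N$ with the value $\sum_l c_{sl} P_l$ at the end of the $s$-th outgoing edge. Then
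\begin{equation*}
p_0 = \sum_{s, l} \pi_s c_{sl} P_l = \sum_l m_l P_l = O.
\end{equation*}

By harmonicity there are affine functions $\nu_L$, on the squares and on the regions between the outgoing edges, such that $\nu_R - \nu_L = w\, \hat{p}_i \times \hat{p}_j$ across each edge of conductance $w$. We normalize them to vanish on the region between the last and the first outgoing edge. The functions on the outer regions are interpolated by the closed path $\nu^t$, $0 \leq t \leq 1$, defined by
\begin{equation*}
\nu^0 = 0,\quad
\frac{d \nu^t}{dt} = - \frac{w_s}{\pi_s}\, \hat{p}_{b_s} \times \hat{P}_l \quad \left(t \in I_s \cap I'_l\right).
\end{equation*}
The numbers $\eta_i = \nu_L(p_i)$ for $L \ni i$, and $\eta'_l = \nu^t(P_l)$ for $t \in I'_l$, do not depend on the choice of $L$ and $t$. They depend continuously on $(\theta, m, \epsilon)$.

Let $\alpha$ be the affine function which maximizes $\alpha(O)$ subject to $\alpha(P_l) \leq \eta'_l$ for all $l$. Near $O$ it is the lower convex envelope of the values $\eta'_l$. Since $O$ lies on no diagonal, $\alpha$ is unique and depends continuously on $\eta'$. By linear programming duality, an element $m' \in \Delta$ minimizes $\sum m'_l \eta'_l$ if and only if $\alpha(P_l) = \eta'_l$ whenever $m'_l > 0$. Put
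\begin{equation*}
\theta'_i = \max \left\{0,\, \eta_i - \alpha(p_i)\right\}.
\end{equation*}
All conductances are at most $\epsilon_0^{-2}$ and $p$ takes values in $\overline{\Omega}$, so that $\theta'_i \leq \Lambda$ with $\Lambda$ independent of $(\theta, m, \epsilon)$. Let $A$ be the number obtained from the formula for the mesh by using the vectors $\hat{p}_i/u_i$.

To a point of $[0, \Lambda]^{Q_N} \times \Delta \times [\epsilon_0, \epsilon_1]$ we assign the set of all $(\theta', m', \epsilon')$, where $m' \in \Delta$ minimizes $\sum m'_l \eta'_l$ and $\epsilon' \in [\epsilon_0, \epsilon_1]$ maximizes $\epsilon' (A - \delta)$. This correspondence has a closed graph and nonempty convex values. By the theorem of Kakutani it has a fixed point. At the fixed point we add $\epsilon - \alpha$ to all the affine functions. Calling $P_l$ \textit{active} if $m_l > 0$, we then have
\begin{equation}\label{eq:fixed}
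u_i = \max \{\epsilon, \eta_i\},\quad
\eta'_l \geq \epsilon \ \text{ for all } l,\quad
\eta'_l = \epsilon \ \text{ if $P_l$ is active}.
\end{equation}

Next let $\Gamma$ be the plane graph formed by $Q_N$, the cycle of active vertices, and the spokes $b_s P_l$ of weight $c_{sl}$ for $c_{sl} > 0$. At least three vertices are active, and at most $n-1$ of the $b_s$ are split. We claim that $\Gamma$ is $3$-connected. Removing two active vertices leaves it connected. So does removing two vertices of $Q_N$, because each remaining component of $Q_N$ contains some $b_s$. Removing $b \in Q_N$ and $P_l$ disconnects $\Gamma$ only if $b$ is a boundary vertex and all the spokes not starting at $b$ end at $P_l$.

Suppose that this happens. Then $p_i = P_l + \tau_i (p_b - P_l)$, where $\tau$ is $w$-harmonic off $b$, with $\tau_b = 1$ and the value $0$ at $P_l$. All the edges of $Q_N$ lie on one line, so all the $\nu_L$ agree on this line. By \eqref{eq:fixed} we get $u_i = \epsilon + \tau_i (u_b - \epsilon)$. Therefore $\tau_j/u_j - \tau_i/u_i = \epsilon\, w_{ij} (\tau_j - \tau_i)$, also on the spokes to $P_l$, and $\tau/u$ is harmonic off $b$ for the unit conductances. It follows that $\tau_0 = \sigma u_0/u_b \leq \sigma$, where $\sigma$ is the probability that the walk with unit conductances started at $0$ hits $b$ before it leaves. In terms of the symmetric Green function $g$ of this walk,
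\begin{equation*}
\sigma = \frac{g(b, 0)}{g(b, b)} = \mathbb{P}_b (\text{hit } 0)\, \frac{g(0,0)}{g(b,b)} = O \Big(\frac{\log N}{N}\Big).
\end{equation*}
Here $g(b,b) \geq 1/4$ and $g(0,0) = O(\log N)$ are effective resistances. Moreover $\mathbb{P}_b (\text{hit } 0) \leq 1/(N+1)$, because one plus the distance from a side containing $b$ is superharmonic. On the other hand $\tau_0 \geq \dist(O, \partial \Omega)/\diam \Omega$, a contradiction for large $N$.

By the theorem of Tutte, $p$ embeds $\Gamma$ with strictly convex faces in the polygon $\Omega'$ spanned by the active vertices. The functions $\nu_L$ on the squares and $\nu^t$ on the faces between consecutive spokes form a continuous function $h$ on $\overline{\Omega'}$. It bends downward across each edge and is equal to $\epsilon$ on $\partial \Omega'$. Hence it is concave, $h > \epsilon$ in $\Omega'$, and $u_i = \eta_i = h(p_i)$. If $P_l$ were not active, $\eta'_l$ would be the value at $P_l$ of the affine function of the face along the side of $\Omega'$ which cuts off $P_l$. This value is less than $\epsilon$, contrary to \eqref{eq:fixed}. Thus $\Omega' = \Omega$, and we have a cap with mesh $A$.

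Finally, if $A > \delta$ then $\epsilon = \epsilon_1$, which forces $A \leq \delta$. If $A < \delta$ then $\epsilon = \epsilon_0$.
\end{proof}

\subsection{Ring lemma}

To pass to the limit $N \to \infty$ we have to keep neighboring faces of comparable size. This is where the number of vertices of the polygon enters. We usually omit the index $k$ of a sequence.

\begin{Lemma}\label{lem:ring}
Let $\Omega_k$ be convex polygons with at most $n$ vertices which converge to a convex polygon $\Omega$. For each $k$ let $(f, \nu)$ be a convex net or a cap over $\Omega_k$, and put $\lambda = h(p_0)$. Assume that $p_0 \to O \in \Omega$. Assume also that $a$ is uniformly bounded on a fixed finite connected set $Z \ni 0$ of vertices, contained in $Q_{N-1}$ for caps, which meets at least $3n$ rows or at least $3n$ columns.
\begin{enumerate}
\item If all terms are caps of one size $N$, then their boundary heights do not tend to $0$.
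\item If all terms are convex nets, or caps with $N \to \infty$, then $\lambda f_v$ and $\nu_L/\lambda$ are bounded for each $v$ and $L$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In case (1) we assume $\epsilon \to 0$ and seek a contradiction. Passing to a subsequence, we may assume that the graph is constant in case (1), and that every sequence below either converges or tends to infinity. Put $\tilde{f} = \lambda f$ and $\tilde{\nu} = \nu/\lambda$. We repeatedly use that affine functions which are nonnegative on $\Omega_k$, and bounded at points converging to $O$, are bounded.

Suppose first that $\lambda \to 0$. By \eqref{eq:cap}, $c_e (\tilde{f}_j - \tilde{f}_i) = \lambda^3 \tilde{\nu}_R \times \tilde{\nu}_L$. If $\tilde{f}_i \to \hat{O}$, then the $\tilde{\nu}_L$ at $i$ are bounded, and so $\tilde{f}_j \to \hat{O}$ along every edge $ij$ with $c_e \geq 1/n$. By induction this proves (2). In case (1) it gives $P_l \to O$ for some $l$, a contradiction.

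From now on $\lambda$ is bounded below. Fix a face $L_0$ at $0$, so that $\tilde{\nu}_{L_0}$ is bounded, and put $y_L = \lambda^3 (\tilde{\nu}_L - \tilde{\nu}_{L_0})$. We call a vertex $v$ \textit{finite} if $\tilde{f}_v$ is bounded, and a face $L$ \textit{finite} if $y_L$ is bounded. Then $\tilde{\nu}_L$ is bounded for a finite face, and in case (1) the $P_l$ are infinite. On an edge of weight $1$ we have
\begin{equation}\label{eq:rescaled}
y_R - y_L = \tilde{f}_i \times \tilde{f}_j,\quad
\tilde{f}_j - \tilde{f}_i = (y_R - y_L) \times \tilde{\nu}_L.
\end{equation}
Hence, if one end $i$ and one adjacent face $L$ of such an edge are finite, then the other end $j$ and the other face $R$ are both finite or both infinite. In the latter case we call the edge \textit{exceptional}.

\smallskip
\textit{Claim. There are at most $2n$ exceptional edges.}
\smallskip

For an exceptional edge $e$, named as above, put
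\begin{equation*}
x = \lim p_i,\quad P = \lim p_j,\quad
\phi = \lim \tilde{\nu}_L,\quad \zeta = \lim y_R/|y_R|.
\end{equation*}
Then $\phi(x) = \lim h_i/\lambda > 0$ and $\phi(P) = \lim h_j/\lambda = 0$, so that $x \neq P$. By \eqref{eq:rescaled} the nonzero affine function $\zeta$ vanishes on $[x, P]$. Let primes refer to a second exceptional edge $e'$. On $e'$ we have $y_R \geq y_{L'}$ and $y_L \geq y_{L'}$, because $h = \nu_{L'}$ there. Therefore
\begin{equation}\label{eq:order}
\zeta \geq 0 \quad\text{and}\quad \lim (y_L - y_{L'}) \geq 0 \qquad \text{on } [x', P'].
\end{equation}

We show that the pair $(P, \zeta)$ takes at most $2n$ values. If $\lambda$ is bounded, then $\zeta = \lim \tilde{\nu}_R/|\tilde{\nu}_R|$. Thus $\phi$ and $\zeta$ are linearly independent, are nonnegative on $\Omega$, and vanish at $P$. Hence $P$ is a vertex of $\Omega$, and $\zeta$ vanishes on a side at $P$ which contains $x$. This leaves at most $2n$ possibilities.

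If $\lambda \to \infty$, then $\phi = \lim \tilde{\nu}_{L_0}$ is the same for all exceptional edges, and all the points $P$ lie on the line $\phi = 0$. Along this line $\zeta$ is not constant, and we rescale it by a positive factor to have slope $\pm 1$. If $\zeta$ and $\zeta'$ have the same slope, then $\zeta(P') \geq 0$ and $\zeta'(P) \geq 0$ give $P = P'$. Hence $\zeta - \zeta'$ is a multiple of $\phi$. It is nonnegative at $x'$ and nonpositive at $x$, so it is zero. This leaves at most two possibilities.

Now suppose that two different exceptional edges have the same pair $(P, \zeta)$. In both cases $[x, P]$ and $[x', P]$ share a nondegenerate segment. By \eqref{eq:order} and its symmetric counterpart, $\lim (y_L - y_{L'})$ vanishes on this segment, and hence is a multiple of $\zeta$. The rectangles $e - [\nabla y_L, \nabla y_R]$ converge to the half-strip
\begin{equation*}
[x, P] - \lim \nabla y_L - [0, \infty) \nabla \zeta,
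\end{equation*}
and likewise for $e'$. These two half-strips have a common interior point, and so do the rectangles for large $k$. This contradicts Lemma \ref{lem:energy} (1) with $\kappa = \lambda^2$, and the claim is proved.

Let $U$ be the set of finite lattice vertices which lie on a finite face. It contains $0$. If $v \in U \cap Z$, then all the neighbors of $v$ are finite by \eqref{eq:Laplace}, because they lie in the closed cone. By \eqref{eq:rescaled} all the faces at $v$ are finite as well. Hence $Z \subset U$.

Let $v \in U$ be neither split nor an end of an exceptional edge. Going around $v$, we see that all its faces and neighbors are finite. So $v$ has no spoke, and its four neighbors belong to $U$. Consequently fewer than $3n$ vertices of $U$ have a neighbor in $\Z^2 \setminus U$. A row which meets $U$ but is not contained in $U$ has such a vertex, and the same holds for columns. By the assumption on $Z$, some whole row or column of $\Z^2$ lies in $U$. In case (1) this is a contradiction.

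In case (2), say that a row lies in $U$. Then every column meets $U$, so all but finitely many columns lie in $U$, and then so do all but finitely many rows. Thus $\Z^2 \setminus U$ is finite. The third coordinate of $\tilde{f}$ is subharmonic by \eqref{eq:Laplace}, and the maximum principle shows that all vertices are finite. By \eqref{eq:rescaled} all faces are finite.
\end{proof}

\begin{Proposition}\label{prop:compact}
In the situation of Lemma \ref{lem:ring} (2), assume that $a_v$ does not tend to $0$ for some vertex $v$. Then a subsequence converges, at every vertex and every face, to a convex net over $\Omega$.
\end{Proposition}
\begin{proof}
The two expressions for $\omega$ give $a_v = O(\lambda^{-3})$ and $a_v = O(\lambda^3)$. So along a subsequence $\lambda$ stays between positive constants, and $f$ and $\nu$ converge. The limit is a discrete definite affine sphere with $\omega \geq 0$, $\omega \not\equiv 0$ and $\langle \nu_L, f_i\rangle \geq 1$ for all $L$ and $i$. It takes values in the closures of $\cone$ and $\cone^*$. If some $f_i$ were on a supporting plane of $\cone$, then by \eqref{eq:Laplace} all of them would be, and $\omega \equiv 0$. Thus $f_i \in \cone$, and similarly $\nu_L \in \cone^*$. In particular \eqref{eq:jump} and \eqref{eq:equilibrium} hold for the limit. It remains to exclude degeneration.

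First, no vertex is collinear with all its neighbors. We adapt the usual argument in the proof of the theorem of Tutte. Suppose that an affine function $\phi \neq 0$ vanishes at $p_i$ and at its four neighbors. Take a vertex where $\phi \neq 0$, and three internally disjoint paths from $i$ to it. On each path take the first vertex which has a neighbor with $\phi \neq 0$. These three vertices $v_1, v_2, v_3$ are distinct and different from $i$, and $\phi$ vanishes on the paths up to them. By \eqref{eq:equilibrium} each of them has neighbors with $\phi > 2\eta$ and with $\phi < -2\eta$, for some $\eta > 0$. In the $k$-th graph, for large $k$, consider the vertices with $\phi > \eta$, those with $\phi < - \eta$, and those of the three paths before $v_1, v_2, v_3$. These three sets are disjoint, connected by Remark \ref{rem:connected}, and adjacent to each of $v_1, v_2, v_3$. This gives a $K_{3,3}$ minor in a planar graph, a contradiction.

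Second, no edge has length zero. Suppose $p_i = p_j$ for an edge $ij$. The other three edge vectors at $i$ span the plane and satisfy a linear relation with positive coefficients. So the two triangles spanned by consecutive ones are nondegenerate, and their angles at $p_i$ add up to more than $\pi$. The same holds at $j$. These four triangles have a common vertex. They are limits of triangles in four different faces, and hence do not overlap. This is impossible.

The angles of the limit are therefore defined, and they add up to $2\pi$ at each vertex and in each face. An angle $\pi$ would make the edges at its vertex collinear by \eqref{eq:equilibrium}. An angle $0$ would put its face on a line, and then another angle of that face would be $\pi$. Thus $\omega > 0$. The faces do not overlap, so $p$ is an embedding. If $i \notin L$, then $p_i$ lies strictly beyond the line of some edge of $p(L)$, and for the face $R$ across this edge $\nu_L(p_i) > \nu_R(p_i) \geq h_i$. Hence the limit is a convex net.
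\end{proof}

\subsection{Complete discrete hyperbolic affine spheres}

We can now prove the main theorem of this paper, a discrete analogue of the existence part of Theorem \ref{thm:CY}.

\begin{Theorem}\label{thm:main}
Let $\Omega$ be a convex polygon, $O \in \Omega$ and $\delta > 0$. Then there exists a convex discrete hyperbolic affine sphere $(f, \nu)$ on $\Z^2$ with mesh $\delta$ and $p_0 = O$, which is complete and asymptotic to the cone $\cone$ over $\Omega$. Its dual is complete and asymptotic to $\cone^*$.
\end{Theorem}
\begin{proof}
Choose points $O_N \to O$ lying on no diagonal. Fix a large $N$, and apply Proposition \ref{prop:cap} to $O_N$ with $\epsilon_0 \to 0$. By Lemma \ref{lem:ring} (1) with $Z = Q_{3n}$, the second alternative cannot occur for all small $\epsilon_0$. Hence there is a cap of size $N$ with mesh $\delta$ and $p_0 = O_N$. By Proposition \ref{prop:compact} a subsequence of these caps converges, as $N \to \infty$, to a convex net over $\Omega$ with mesh $\delta$ and $p_0 = O$. Proposition \ref{prop:complete} completes the proof.
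\end{proof}

The convergence theorem applies to all such nets, not only to those just constructed. We identify $\R^2$ with $\myC$.

\begin{Theorem}\label{thm:limit}
Let $\Omega$ be a convex polygon and $O \in \Omega$. Let $(f^k, \nu^k)$ be convex nets over $\Omega$ with $p^k_0 = O$ whose meshes tend to $0$.
\begin{enumerate}
\item The height functions $h^k$ converge to $h_\Omega$ uniformly on $\overline{\Omega}$.
\item There are integers $r_k \to \infty$ such that a subsequence of the maps $z \mapsto p^k(r_k z)$ converges locally uniformly on $\myC$ to a diffeomorphism $\varphi\colon \myC \to \Omega$, and $\hat{\varphi}/h_\Omega(\varphi)$ is a conformal parametrization of $\Sigma_\Omega$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By concavity $h(O) \geq \tau_0 M$, with a constant $\tau_0 \in (0, 1/2]$ independent of $k$. For $0 < \tau \leq \tau_0$ let $W_\tau$ be the set of vertices with $h_v \geq \tau M$. It contains $0$, and is connected by Remark \ref{rem:connected}.

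First we show that $a \to 0$ uniformly on $W_\tau$. If not, then along a subsequence $W_\tau$ contains a vertex with $a \geq \eta$, for some $\eta > 0$. On a path in $W_\tau$ from $0$ to this vertex, let $v$ be the first vertex with $a \geq \eta$ and $v'$ its predecessor. For large $k$ we have $v \notin Q_{3n}$. Following the path backward from $v'$, we find a connected set $Z \ni v'$ of bounded size which meets $3n$ rows or $3n$ columns, and on which $a < \eta$. Translate the lattice so that $v'$ becomes the origin, and normalize $(\Omega, p_{v'})$ by the theorem of Benz\'ecri. Along a subsequence $Z$ and $v$ are fixed and the polygons converge. By Proposition \ref{prop:compact} we may assume that the nets converge to a convex net $(f^\infty, \nu^\infty)$ over a polygon $\Omega_\infty$.

The covector $(0, 0, M)$ is transformed into $\psi_k$ with $\langle \psi_k, f_i\rangle = M/h_i$, where $M$ and $h_i$ refer to the old chart. This is at least $1$ for all $i$, and at most $1/\tau$ for $i = v'$. Hence $\psi_k$ is bounded, and a limit $\psi$ is not less than the height function of $f^\infty$. By Proposition \ref{prop:complete}, $\psi$ is positive on $\overline{\Omega}_\infty$, and $\langle \psi, f^\infty_i\rangle \to \infty$ as $i \to \infty$. So some fixed cycle around $v'$ is disjoint from $W_\tau$ for all large $k$. As $W_\tau$ is connected, the old origin lies inside this cycle. There $a$ has a positive limit, whereas the meshes tend to $0$. This is a contradiction.

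Next we show that
\begin{equation}\label{eq:small}
\max_{i \in W_\tau,\ j \sim i} \left(|p_j - p_i| + |h_j/h_i - 1|\right) \to 0.
\end{equation}
By \eqref{eq:Laplace}, the neighbors of $W_\tau$ lie in $W_{\tau/5}$ for large $k$. Therefore, for any choice of $i = i_k \in W_\tau$, the maps $j \mapsto h_i f_{i + j}$ are bounded at each $j$, and every limit of them is a discrete harmonic map from $\Z^2$ to $\overline{\cone}$. Nonnegative harmonic functions on $\Z^2$ are constant, so this limit is constant. This proves \eqref{eq:small}.

The measure $\mu_h$ is concentrated on the vertices, and $\partial h(p_i)$ is the quadrilateral whose sides are the four $e^*$. Put $d_{iL} = \det [p_j - p_i, p_{j'} - p_i]$ at a corner. The area of a convex quadrilateral is half the sum of the areas of its four corner triangles. Hence by \eqref{eq:jump}
\begin{equation*}
\mu_h (\{p_i\}) = \frac{1}{4} \sum_{L \ni i} \frac{d_{iL}}{h_i^2 h_j h_{j'}},\quad
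\area p(L) = \frac{1}{4} \sum_{i \in L} d_{iL}.
\end{equation*}
Together with \eqref{eq:small} this gives, for $k$ large in terms of $\tau$ and for every $\chi \in C_c(\Omega)$,
\begin{equation}\label{eq:measure}
\mu_h (\{h \geq \tau M\}) \leq \frac{2 \area \Omega}{(\tau M)^4},\quad
M^4 \int \chi\, d\mu_h - \int \chi \left(h/M\right)^{-4} dx \to 0.
\end{equation}
Applying \eqref{eq:Alexandrov} on the set $\{h > \tau M\}$, we get
\begin{equation}\label{eq:boundary}
h(x) \leq \tau M + C (\tau M)^{-2} \dist(x, \partial \Omega)^{1/2}.
\end{equation}
With $\tau = \tau_0$, this shows that $M$ is bounded above. For a fixed $\chi \geq 0$ we have $\int \chi\, d\mu_h \leq C M^2$, so the second formula of \eqref{eq:measure} shows that $M$ is bounded below. Thus every subsequence has a further one along which $h$ converges locally uniformly to a positive concave function $h_\infty$, and $\mu_{h_\infty} = h_\infty^{-4} dx$. Since $\tau$ in \eqref{eq:boundary} is arbitrarily small, $h_\infty$ tends to $0$ at $\partial \Omega$ and the convergence is uniform. Hence $h_\infty = h_\Omega$, which proves (1).

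To prove (2), fix a closed disc $D_0 \subset \Omega$ centered at $O$. Let $r_k$ be the largest integer with $p([-r_k, r_k]^2) \subset D_0$, and put $\varphi_k(z) = p(r_k z)$. By \eqref{eq:small}, $r_k \to \infty$. Let $D_0 \subset D_1 \subset \operatorname{int} D$ with $D_1, D \subset \Omega$ compact and convex, and let $0 < \eta < \dist(D_1, \partial D)$. By \eqref{eq:energy} and \eqref{eq:cycles} there is $\rho > 0$ with the following property for all large $k$: around any vertex there is a cycle of radius between $\rho r_k$ and $r_k/2$ whose image has length less than $\eta$ inside $D$. Suppose that $\varphi_k(z) \in D_1$, and take such a cycle around a vertex nearest to $r_k z$. Its image cannot surround $D_1$, because the cycle is too small to enclose $[-r_k, r_k]^2$. Hence the image meets $D_1$ and has diameter less than $\eta$, and so has the region inside it.

Thus the maps $\varphi_k$ are equicontinuous into the one-point compactification $\Omega \cup \{\infty\}$, and a subsequence converges to a continuous map $\varphi$. It is not constant, since $\varphi(0) = O$ and $\varphi$ takes a value on $\partial D_0$. On the open set $\varphi^{-1}(\Omega)$ the Dirichlet energies of $\varphi_k$ are locally bounded by \eqref{eq:energy}, so the convergence is weak in $W^{1,2}_{\mathrm{loc}}$. Since $h_\Omega$ is smooth, the supergradients of $h^k$ converge locally uniformly to $\nabla h_\Omega$. We can therefore pass to the limit in \eqref{eq:jump} on the horizontal edges. With $z = u + \sqrt{-1}\, v$ we obtain
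\begin{equation*}
- \pd{v} \left(\nabla h_\Omega \circ \varphi\right) = h_\Omega(\varphi)^{-2} J \pd{u} \varphi,
\quad\text{that is,}\quad
\pd{v} \varphi = J B\, \pd{u} \varphi,
\end{equation*}
where $B = - h_\Omega^2 D^2 h_\Omega$ has determinant $1$. As $JB$ is the complex structure of the affine metric, $\varphi$ is holomorphic on $\varphi^{-1}(\Omega)$.

By Theorem \ref{thm:DW} we may identify $\Omega \cup \{\infty\}$ with the Riemann sphere. By the theorem of Rad\'o, applied to $1/\varphi$, the map $\varphi$ is meromorphic on $\myC$. It is a nonconstant limit of injective continuous maps which omit $\infty$. By the invariance of the local degree, it is injective and omits $\infty$. Hence it is a biholomorphic map onto $\Omega$.
\end{proof}

\begin{Corollary}\label{cor:all}
Every complete hyperbolic affine sphere in $\R^3$ is, up to an affine transformation, a locally uniform limit of complete convex discrete hyperbolic affine spheres defined on $\Z^2$.
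\end{Corollary}
\begin{proof}
Let the surface be $\Sigma_\Omega$ with $0 \in \Omega$. For $t < 1$ take a polygon $\Omega'$ with $t \Omega \subset \Omega' \subset \Omega$. Then $t^{2/3} h_\Omega(x/t) = h_{t\Omega}(x) \leq h_{\Omega'}(x) \leq h_\Omega(x)$ on $t\Omega$. Now apply Theorems \ref{thm:main} and \ref{thm:limit} to $\Omega'$, and let $t \to 1$.
\end{proof}

\begin{Remark}
We do not prove uniqueness in Theorem \ref{thm:main}, and we do not determine all the cones which carry a convex net on $\Z^2$. Theorems \ref{thm:round} and \ref{thm:main} reflect the conformal type. The lattice is recurrent and the affine sphere over a polygon is parabolic, while the hyperboloid is not. This should be compared with the dichotomy for circle packings in \cite{HS}.
\end{Remark}

\begin{Example}
For the positive octant, which is the cone over a triangle in a suitable chart, there are explicit solutions. Given $t > 1$, define $s > 1$ and $\kappa > 0$ by
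\begin{equation*}
s + s^{-1} = t^2 + t^{-2} - t - t^{-1} + 2,\quad
\kappa^3 = \frac{t^2 - 1}{(s - s^{-1}) (1 + t + t^2)}.
\end{equation*}
At the vertex $(l, m)$, and on the face whose lower left vertex is $(l, m)$, put
\begin{equation*}
f = \kappa
\begin{bmatrix}
t^{2l}\\
t^{-l} s^m\\
t^{-l} s^{-m}
\end{bmatrix},\quad
\nu = \kappa^2
\begin{bmatrix}
(s - s^{-1}) (t^2 - 1)^{-1}\, t^{-2l}\\
(t^2 - t^{-1}) (s - 1)^{-1}\, t^l s^{-m}\\
(t^2 - t^{-1}) (s - 1)^{-1}\, t^l s^{m+1}
\end{bmatrix}.
\end{equation*}
A direct computation gives \eqref{eq:Lelieuvre}, $\langle \nu_L, f_i\rangle = 1$ and $\omega > 0$ at the corners, and $a = (t - t^{-1})^2$. The function $\langle \nu_L, f\rangle$ is strictly convex in $(l, m) \in \R^2$, so it exceeds $1$ at all the other lattice points. Thus $(f, \nu)$ is a complete convex net of mesh $(t - t^{-1})^2$. Its vertices lie on the surface $x_1 x_2 x_3 = \kappa^3$, which tends to the Tzitzeica surface $x_1 x_2 x_3 = 1/(3 \sqrt{3})$ as $t \to 1$, in agreement with Theorem \ref{thm:limit}.
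\end{Example}

\end{document}
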